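\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fv}[1]{#1^{\diamond}}

\title{Decremental SPQR-trees for Planar Graphs without Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Holm, Italiano, Karczmarz, Łącki and Rotenberg that the SPQR-trees of an $n$-vertex planar graph can be maintained under edge deletions and contractions in $O(n\log^2 n)$ total time, with $3$-vertex connectivity queries answered in $O(1)$ time.

Two orientations of bounded out-degree and one dictionary take the place of their separator hierarchy and its analysis. The data structure is deterministic and uses linear space. If the dictionary is a hash table, the total time drops to $O(n\log n)$ in expectation.
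\end{abstract}

\section{Introduction}

A \emph{decremental} graph algorithm answers queries about a graph that is losing edges. For planar graphs it is natural to allow contractions as well as deletions, since duality exchanges the two. The aim is to spend polylogarithmic time on each operation.

Giammarresi and Italiano~\cite{GI} reached this aim for biconnectivity and for $2$- and $3$-edge connectivity in planar graphs under deletions. Triconnectivity, where a query asks whether two vertices are joined by three internally disjoint paths, took much longer. The $O(\sqrt n)$ update time of Eppstein et al.~\cite{EGIS} was improved in 2018 by Holm, Italiano, Karczmarz, Łącki and Rotenberg~\cite{HIKLR}, who maintain the SPQR-tree of every block in $O(n\log^2 n)$ total time. There has since been progress on SPQR-trees under insertions~\cite{HR,CR}, but we know of no other proof of the decremental result.

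The difficulty is to notice when a triconnected graph acquires a separation pair, which amounts to finding a separating $4$-cycle in its vertex-face graph. In~\cite{HIKLR} this is done with a tree of face-preserving separators. The work at each separator is bounded using three classes of vertices, a quadratic potential function, and a case analysis over pairs of classes.

\paragraph{Our results and techniques.}
We reprove both main theorems of~\cite{HIKLR}, on SPQR-trees (Theorem~\ref{thm:spqr}) and on triconnectivity (Theorem~\ref{thm:tri}). Their auxiliary theorem on $4$-cycles is neither used nor reproved. Apart from balanced search trees, we rely only on classical facts about static SPQR-trees and planar embeddings.

We orient the vertex-face graph with bounded out-degree, join every two out-neighbors of a vertex, and orient the resulting graph as well. A $4$-cycle through a given edge can then be found by following a few outgoing edges or by consulting a dictionary. The first orientation is maintained by a greedy rule, and our main observation is that this rule makes only $O(n)$ flips in total. We see this by running the updates backwards.

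The rest of the proof also becomes shorter. We split along one $4$-cycle at a time and never rebuild anything, so we need no description of the SPQR-tree of a triconnected graph minus an edge. Queries use one pointer per vertex and no block-cutpoint tree.

Several ingredients are due to others. From~\cite{HIKLR} we take the use of the vertex-face graph, the search that pays only for the smaller side, the case distinction by node type, and the pointer from a vertex to its topmost node. The greedy rule and Lemmas~\ref{lem:repair} and~\ref{lem:reset} are those of Brodal and Fagerberg~\cite{BF}; we include their short proofs. Joining out-neighbors is the method of Kowalik and Kurowski~\cite{KK} for short paths in planar graphs, also known as fraternal augmentation~\cite{NO}. Kowalik~\cite{Kow} combined it with vertex identifications, and Dvořák and Tůma~\cite{DT} used it to count subgraphs dynamically. The bound of~\cite{DT} for four-vertex patterns is $O(\log^5 n)$ per inserted edge, which is too slow here. Our backward argument resembles Schnyder's construction of orientations by undoing contractions~\cite{Sch}. Its repair step has a counterpart in the recent $O(\log\log n)$ analyses of the greedy rule by Hiken and Wein~\cite{HW} and Dhulipala~\cite{Dhu}, whose results we do not need.

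\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes terminology and Section~\ref{sec:overview} outlines the proof. Section~\ref{sec:spqr} maintains the SPQR-trees. Appendix~\ref{sec:tri} adds the queries, Appendix~\ref{sec:cycles} finds the $4$-cycles, and Appendix~\ref{sec:omitted} proves a standard lemma on vertex-face graphs.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges. An update specifies its edge by a pointer. Logarithms are binary.

A graph is \emph{biconnected} if it is connected and loopless and has at least two edges and no articulation point. It is \emph{triconnected} if it is simple, has at least four vertices, and cannot be disconnected by removing at most two of them. Two vertices are \emph{triconnected} if they are joined by three internally disjoint paths. The \emph{blocks} of a graph are its maximal biconnected subgraphs and its bridges; loops lie in no block. A \emph{bond} consists of two vertices joined by parallel edges.

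Suppose the edges of a biconnected graph are partitioned into sets $E_1,E_2$ of size at least two, and exactly two vertices $a,b$ are incident to both sets. The corresponding \emph{split} produces two graphs, each consisting of one \emph{side} $E_i$ and a new \emph{virtual} edge $ab$. The two new edges are \emph{twins}. Conversely, to \emph{merge} two graphs along a pair of twins, identify the corresponding ends of the twins and delete both twins. Splits and merges preserve biconnectivity.

\begin{definition}\label{def:spqr}
An \emph{SPQR-tree} of a biconnected graph $B$ is a tree whose nodes $x$ carry graphs $\Gamma(x)$, called \emph{skeletons}, such that:
\begin{itemize}
\item each tree edge $xy$ corresponds to a pair of twins, one in $\Gamma(x)$ and one in $\Gamma(y)$, and merging along all these pairs gives $B$;
\item each skeleton is a cycle with at least three edges (an \emph{S-node}), a bond with at least three edges (a \emph{P-node}), or triconnected (an \emph{R-node});
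\item adjacent nodes are not both S-nodes and not both P-nodes.
\end{itemize}
\end{definition}

Skeleton edges that are not virtual are \emph{real}. Skeleton vertices are \emph{copies} of vertices of $B$. The nodes containing a given vertex form a subtree, and adjacent nodes share exactly the ends of their twins. A biconnected graph with $m\ge3$ edges has a unique SPQR-tree. Its skeletons are minors of the graph, have $O(m)$ edges in total, and can be computed in $O(m)$ time~\cite{HT,DBT,GM}. Planar graphs can be embedded in linear time~\cite{HTplanar}.

Let $\Gamma$ be a biconnected plane graph with at least three edges. Its \emph{vertex-face graph} $\fv\Gamma$ has a vertex for each vertex and each face of $\Gamma$, and an edge for each incidence between a vertex and a face. The faces of $\Gamma$ are bounded by cycles, so $\fv\Gamma$ is a simple bipartite plane graph. It has one face for each edge of $\Gamma$, and each face is bounded by a $4$-cycle. A $4$-cycle is \emph{separating} if there are vertices on both sides of it. Since $4$-cycles in $\fv\Gamma$ have no chords, every other $4$-cycle bounds a face.

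We use two operations on $\fv\Gamma$. To \emph{collapse} a face $(u,a,v,b)$, delete $ua$ and $ub$ and identify $u$ with $v$. To \emph{cut} along a separating $4$-cycle $C$, form two graphs, each consisting of $C$ and everything on one side of it. The following facts are standard (compare~\cite{Brink,HIKLR}) and are proved in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:vf}
Let $\Gamma$ be a biconnected plane graph with at least three edges.
\begin{enumerate}
\item[(a)] If $\Gamma$ is triconnected, then $\Gamma-e$ and $\Gamma/e$ are biconnected for every edge $e$. Their vertex-face graphs arise by collapsing the face of $e$ in its two possible ways.
\item[(b)] Cutting $\fv\Gamma$ along a separating $4$-cycle gives the vertex-face graphs of the two graphs produced by a split of $\Gamma$.
\item[(c)] $\fv\Gamma$ has no separating $4$-cycle if and only if $\Gamma$ is triconnected or has exactly three edges.
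\end{enumerate}
\end{lemma}

\section{Overview of Our Approach}\label{sec:overview}

\paragraph{Detecting separating $4$-cycles.}
By Lemma~\ref{lem:vf}, updating an R-node means collapsing a face and then cutting along separating $4$-cycles until none is left. In a collapse we move the edges of the endpoint of smaller degree, and in a cut we move the edges of the smaller side. This moves $O(n\log n)$ edges in total. Every new $4$-cycle contains a moved edge, so it suffices to test each moved edge in $O(\log n)$ time.

The two orientations provide this test. The first undergoes $O(n)$ flips. The second then undergoes $O(n\log n)$ flips, and each of these costs $O(1)$ dictionary operations. The result, proved in Appendix~\ref{sec:cycles}, is the following.

\begin{theorem}\label{thm:split}
Consider a collection of plane graphs, called \emph{pieces}, that are initially triconnected and have $O(n)$ edges in total. An update deletes or contracts an edge of a triconnected piece. There is a deterministic data structure that, after each update, performs splits until every piece is triconnected or has three edges. It takes $O(n)$ space, $O(n\log n)$ time to initialize, and $O(n\log^2 n)$ time for all updates. It performs $O(n)$ splits and lists the smaller side of each, and these sides have $O(n\log n)$ edges in total.
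\end{theorem}

\paragraph{Maintaining SPQR-trees.}
After the splits we merge adjacent cycles and adjacent bonds, as in the static algorithm of Hopcroft and Tarjan~\cite{HT}. A block falls apart when an edge is deleted from a cycle or contracted in a bond. We then pass the same operation on to the twins in the neighboring nodes, where it cannot break a block again.

\paragraph{Triconnectivity.}
Each node ``borrows'' at most two of its vertices, and each vertex has at most one copy that is not borrowed. If two vertices share a node, one of their two unborrowed copies lies in a shared node. This gives the next theorem, proved in Appendix~\ref{sec:tri}.

\begin{theorem}\label{thm:tri}
After $O(n\log n)$ preprocessing of an $n$-vertex planar graph,\footnote{If the input has more than $O(n)$ edges, we assume that parallel edges and loops are given by their multiplicities. Otherwise the time to read the input must be added.} any $k$ edge deletions and contractions can be processed deterministically in $O(k+n\log^2 n)$ total time, while deciding in $O(1)$ worst-case time whether two given vertices are triconnected.
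\end{theorem}

\section{Decremental SPQR-trees}\label{sec:spqr}

Let $G$ be the current graph. We keep a rooted SPQR-tree for each block with at least three edges. A smaller block is represented by a single \emph{trivial} node whose skeleton is the block.

Skeletons are stored as adjacency lists. Copies and skeleton edges point to their node, and twins point to each other. A non-root node stores its \emph{parent edge}, the virtual edge whose twin lies in the parent. Each copy is labeled with a vertex of the initial graph, and each vertex of $G$ is a set of initial vertices. A contraction unites two such sets by relabeling the smaller one. This costs $O(n\log n)$ in total and lets us find the vertex that a copy represents in $O(1)$ time.

The skeletons of the R-nodes are the initial pieces of Theorem~\ref{thm:split}. When a node is split, the part containing its parent edge takes its place and the other part becomes a child of that part. At a root, either part may be the new root. Deleting a loop does not affect the trees. All other updates are handled by Algorithm~\ref{alg:update}.

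\begin{algorithm}[ht]
\caption{Deleting or contracting a real edge $e$. Recursive calls perform the same operation.}\label{alg:update}
\begin{algorithmic}[1]
\Function{update}{$e$}
\State $x:=$ the node containing $e$
\If{$x$ is trivial}
  \State apply the operation to $\Gamma(x)$, and discard $x$ if no edge other than a loop remains
\ElsIf{we are deleting from an S-node or contracting in a P-node}\Comment{$x$ \emph{breaks}}
  \State discard $x$, so that its children become roots
  \State if we are deleting, give each real edge of $\Gamma(x)-e$ a trivial node
  \For{each twin $e'$ of a virtual edge of $\Gamma(x)$}
    \State regard $e'$ as real and call \Call{update}{$e'$}
  \EndFor
\Else
  \State apply the operation to $\Gamma(x)$
  \State if $x$ is an R-node, split it by Theorem~\ref{thm:split}; three-edge pieces become S- or P-nodes
  \State\label{l:two}if $\Gamma(x)$ has two edges, merge $x$ with a neighbor, or declare it trivial if it has none
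  \State\label{l:merge}merge adjacent S-nodes, and merge adjacent P-nodes
\EndIf
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:spqr}
Let $G$ be a planar graph with $n$ vertices and $O(n)$ edges, for instance a simple one. After $O(n\log n)$ preprocessing, rooted SPQR-trees of all blocks with at least three edges, together with their skeletons, can be maintained explicitly under any sequence of edge deletions and contractions in $O(n\log^2 n)$ total time. Nodes change their parents $O(n\log n)$ times in total. The data structure is deterministic and uses $O(n)$ space.
\end{theorem}

\begin{proof}
The initial blocks, trees and embeddings take linear time to compute, and Theorem~\ref{thm:split} adds $O(n\log n)$.

\emph{Correctness.} Let $B$ be the block containing $e$. Other blocks are unaffected, apart from the renaming of a vertex. The first branch of the algorithm is clearly correct.

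Deleting or contracting a real edge commutes with merging. In the third branch $\Gamma(x)$ stays biconnected, so the tree now represents the updated block, which is still biconnected. Splits and merges do not change the graph represented. A biconnected graph with three edges is a cycle or a bond. The merge in line~\ref{l:two} only replaces one edge of the neighbor by another. Two cycles merge into a cycle, and two bonds into a bond. So unless the result is a trivial node, it satisfies Definition~\ref{def:spqr}.

Suppose that $x$ breaks. For each twin $e'$, the tree now containing $e'$ is the SPQR-tree of a biconnected graph $B'$ with $e'\in E(B')$. The node of $e'$ has a different type from $x$. Hence the recursive call takes the third branch, and it correctly represents the biconnected graph $B'-e'$ or $B'/e'$. If $x$ is an S-node, then $B-e$ is a chain of the graphs $B'-e'$ and the remaining real edges of $x$, with consecutive members sharing one vertex. If $x$ is a P-node, then $B/e$ consists of the graphs $B'/e'$ and some loops, all sharing one vertex. In both cases we have produced exactly the new blocks.

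\emph{Running time.} There are $O(n)$ splits, so only $O(n)$ skeleton edges ever exist. Each call destroys one of them. Breaking a node takes time linear in its size, and each of its edges leaves the trees or becomes a bridge. So all of this costs $O(n)$, as does line~\ref{l:two}, which takes constant time per call.

In a split, the larger side keeps the record of the node and the smaller side is transferred to a new record. By Theorem~\ref{thm:split} this transfers $O(n\log n)$ edges.

In line~\ref{l:merge} we need only inspect the edges of new three-edge pieces and the edge replaced in line~\ref{l:two}. When an S- or P-node is created, give it a weight equal to its number of edges. When two such nodes merge in line~\ref{l:merge}, transfer the lighter into the heavier and add the weights. The total weight is $O(n)$, and these nodes are never split. Each unit of weight is therefore transferred $O(\log n)$ times, for a total cost of $O(n\log n)$.

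Finally, a node changes its parent only if it takes part in a split or merge, if its parent breaks, or if the twin of its parent edge is transferred. These events occur $O(n\log n)$ times, and each allows us to update the parent pointer in constant time.
\end{proof}

\appendix

\section{Decremental Triconnectivity}\label{sec:tri}

Any node that contains both queried vertices determines the answer (compare~\cite{DBT}).

\begin{lemma}\label{lem:query}
Distinct vertices $u,v$ that share no node are not triconnected. If they share a node $x$, they are triconnected if and only if $x$ is a P- or R-node, or $x$ is an S-node with a virtual edge $uv$.
\end{lemma}

\begin{proof}
If $u,v$ share no block, they are not triconnected. If they share a block but no node, take the tree edge that leaves the subtree of $u$ towards the subtree of $v$. The two ends of its twins separate $u$ from $v$.

In a P- or R-node the skeleton contains three internally disjoint $u$--$v$ paths. Each virtual edge on them can be replaced by a path through the part of the block beyond that edge. A virtual edge $uv$ of an S-node leads to a P- or R-node containing $u$ and $v$. In any other S-node, each of the two arcs between $u$ and $v$ is a real edge or has an inner vertex, and so carries at most one of the paths. A trivial node has at most two edges.
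\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Three internally disjoint paths use at most three edges of any parallel class. So we drop loops and keep at most three edges of each initial class, with a counter for the surplus. A deletion decrements the counter if it is positive. Otherwise it deletes a kept edge, and a contraction always contracts a kept edge. This costs $O(1)$ per update and leaves $O(n)$ edges, so Theorem~\ref{thm:spqr} applies.

We mark some copies as \emph{borrowed} and maintain two invariants.
\begin{enumerate}
\item[(I1)] A non-root node borrows exactly the two ends of its parent edge. A root borrows exactly one copy.
\item[(I2)] Each vertex of $G$ has at most one copy that is not borrowed. This is its \emph{home}, and the vertex points to it.
\end{enumerate}
Initially, choose a vertex $r$ in each connected component. In each block take the vertex closest to $r$, root the tree at a node containing that vertex, and let the root borrow it. Every vertex other than $r$ fails to be closest in exactly one block, and its topmost copy in that block is its home.

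The nodes containing two given vertices $u,v$ form a subtree of one tree. If this subtree is nonempty, its topmost node cannot borrow both vertices, by (I1). Thus
\begin{equation}\label{eq:home}
\text{the topmost node containing $u$ and $v$ holds the home of one of them.}\tag{$*$}
\end{equation}

\emph{Queries.} For each of the at most two homes, test whether its node contains the other vertex, either as a home or as one of at most two borrowed copies. By~\eqref{eq:home} this finds a common node if there is one. Now apply Lemma~\ref{lem:query}, noting that a copy in an S-node has only two edges. This takes $O(1)$ time.

\emph{Splits and merges.} When a root is split, let a part containing its borrowed vertex be the new root. In every split, the copies in the upper part keep their status, and the lower part borrows just the ends of the new virtual edge. A merge reverses this. Both invariants are preserved.

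\emph{Deletions.} Discarding a bridge can only remove a home. Suppose an S-node $x$ breaks. The copies borrowed by $x$ are one vertex of the path $\Gamma(x)-e$, or the two ends of the parent edge. Direct all edges of this path, except the parent edge, away from the borrowed copies. Each home in $x$ is then the head of exactly one edge. Each directed edge corresponds to a new root, which is a former child or a bridge. Let this root borrow only the tail, and make its copy of the head the new home. Both invariants hold again before the recursive calls. Other deletions do not affect the copies.

\emph{Contractions.} Let $e=uv$ lie in the node $x$. The skeletons of S- and R-nodes are simple, so the nodes containing both $u$ and $v$ are $x$ and, if $x$ is a P-node, its neighbors. Each of these nodes is discarded or has its copies of $u$ and $v$ identified. Declare the identified copy borrowed if at least one of the two was.

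A child of a broken P-node now borrows one copy, as a root should. Every other surviving node borrowed at most one of $u,v$, so it still satisfies (I1). By~\eqref{eq:home}, the home of one endpoint, say $v$, was in one of these nodes. That copy has been discarded or identified with a copy of $u$. So the new vertex inherits the home of $u$, if there is one, and has no other. This is (I2).

All these changes take constant time for each copy that Algorithm~\ref{alg:update} already handles.
\end{proof}

\section{Detecting $4$-Cycles Under Collapses and Cuts}\label{sec:cycles}

We now prove Theorem~\ref{thm:split}. Let $Q$ be the disjoint union of the vertex-face graphs of all pieces. By Lemma~\ref{lem:vf}, $Q$ starts without separating $4$-cycles, and after each collapse we must cut until none is left. A \emph{step} is a single collapse or cut.

In a collapse of $(u,a,v,b)$ we choose the names so that $\deg u\le\deg v$. We delete $ua$ and $ub$ and \emph{move} the other edges of $u$ to $v$.

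In a cut along $C$, let $k$ be the number of vertices strictly inside the smaller side. By Euler's formula this side contains $k+1$ faces and $2k$ edges, not counting the edges of $C$. We find it in $O(k)$ time by exploring the faces of the two sides alternately. The larger side keeps $C$. The smaller side receives a new copy of $C$, and we say that its $2k$ edges are \emph{moved}.

Either step, with the corresponding change to the piece, takes time $O(1)$ plus $O(1)$ per moved edge.

\begin{lemma}\label{lem:count}
There are $O(n)$ steps, and $Q$ always has $O(n)$ vertices. The sum of $\sqrt k$ over all cuts is $O(n)$. The steps move $O(n\log n)$ edges in total.
\end{lemma}

\begin{proof}
Let the \emph{size} of a component of $Q$ be its number of vertices minus four. Sizes are positive and initially sum to $O(n)$. A collapse lowers a size by one, and a cut replaces a size $k+k'$ by $k$ and $k'\ge k$. This gives the first sentence.

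The sum of the square roots of the sizes is always $O(n)$. A collapse lowers it by at most $1$, and a cut raises it by $\sqrt k+\sqrt{k'}-\sqrt{k+k'}\ge\frac12\sqrt k$. This gives the second sentence.

For the third, let $h(s)=s\log s$, with $h(0)=0$, and let $\eta(s,t)=h(s+t)-h(s)-h(t)$. The function $\eta$ is nondecreasing in each argument, and $\eta(s,t)\ge\min(s,t)$. Put
\[
\Phi=5\sum_{\text{components }P}h(|E(P)|)-\sum_{v}h(\deg v).
\]
Then $0\le\Phi=O(n\log n)$. Deleting the two edges in a collapse, or adding the four edges in a cut, changes $\Phi$ by $O(\log n)$. It remains to see that the rest of a step lowers $\Phi$ by at least the number of moved edges.

Identifying $u$ with $v$ lowers $\Phi$ by $\eta(\deg u-2,\deg v)\ge\deg u-2$. A cut divides the edges of a component into sets of sizes $m_1=2k$ and $m_2\ge m_1$, and it divides four degrees into parts bounded by $m_1$ and $m_2$. This lowers $\Phi$ by at least $5\eta(m_1,m_2)-4\eta(m_1,m_2)\ge2k$.
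\end{proof}

\paragraph{Orientations.}
For a positive integer $\alpha$, a graph is \emph{$\alpha$-sparse} if every vertex set $S$ spans at most $\alpha|S|$ edges. An orientation of such a graph is \emph{good} if all out-degrees are at most $2\alpha$, where a loop counts once. Its \emph{excess} is $\sum_v\max(0,\operatorname{outdeg}v-2\alpha)$. To \emph{flip} an edge is to reverse it.

\begin{lemma}[\cite{BF}]\label{lem:repair}
In an $\alpha$-sparse graph on $N$ vertices, an orientation with excess $t$ can be made good by at most $t\log N$ flips.
\end{lemma}

\begin{proof}
Take a vertex of out-degree above $2\alpha$, and let $S_i$ be the set of vertices it reaches in at most $i$ steps. If all out-degrees in $S_i$ are at least $2\alpha$, then $S_{i+1}$ spans at least $2\alpha|S_i|$ edges, so $|S_{i+1}|\ge2|S_i|$. Hence a directed path of length at most $\log N$ leads to a vertex of out-degree below $2\alpha$. Flipping this path lowers the excess by one.
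\end{proof}

Lemma~\ref{lem:repair} is used only in the analysis. The data structure follows the \emph{greedy rule}: direct new edges arbitrarily, and while some vertex has out-degree at least $6\alpha$, flip all its outgoing edges. This takes constant time per flip. In the next lemma, an edge keeps its identity and its direction when one of its ends is reassigned to another vertex.

\begin{lemma}[\cite{BF}]\label{lem:reset}
Let a loopless $\alpha$-sparse graph change in steps that create edges, destroy edges, and reassign their ends. Let $c$ count the edges ever created, including the initial ones. Suppose the successive graphs have good orientations that differ by $r$ flips in total. Then the greedy rule, applied initially and after every step, makes at most $3(c+r)$ flips.
\end{lemma}

\begin{proof}
Count the edges on which the greedy orientation disagrees with the given good one. The steps add at most $c+r$ to this count. When the rule flips the $d\ge6\alpha$ edges leaving a vertex, at most $2\alpha$ of them were in agreement. So the count falls by at least $d-4\alpha\ge d/3$.
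\end{proof}

The good orientations in Lemma~\ref{lem:reset} may depend on the future, which the next proof exploits. Being simple, bipartite and planar, $Q$ is $2$-sparse. We orient it by the greedy rule with $\alpha=2$, so its out-degrees are at most $11$. We write $x\to y$ for its directed edges.

\begin{lemma}\label{lem:flips}
The greedy rule makes $O(n)$ flips in $Q$.
\end{lemma}

\begin{proof}
Only $O(n)$ edges are ever created. By Lemma~\ref{lem:reset}, it suffices to find orientations with out-degrees at most $4$ that differ by $O(n)$ flips in total. Start with such an orientation of the final graph, which exists by Lemma~\ref{lem:repair}, and undo the steps one by one.

\emph{Undoing a collapse} of $(u,a,v,b)$. Let $z$ be the identified vertex. Its outgoing edges other than $za$ and $zb$ are shared out between $u$ and $v$, so one of these two vertices receives at most two of them. Direct the edges from that vertex to $a$ and $b$ away from it. Direct the edges between the other vertex and $a,b$ as $za$ and $zb$ were directed. All out-degrees are at most $4$, and only $va$ and $vb$ can have been flipped.

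\emph{Undoing a cut} along $C$. Let $I$ be the set of $k$ vertices inside the smaller side. Discard the copy of $C$, and direct every edge between $I$ and $C$ towards $C$. This flips at most $16$ edges, namely those that left the four copied vertices. The out-degrees outside $I$ are now at most $4$, and the excess in $I$ is at most $16$.

Regard each edge from $I$ to $C$ as a loop at its end in $I$. The resulting graph on $I$ is $2$-sparse. Indeed, for $S\subseteq I$ the set $S\cup V(C)$ spans at most $2(|S|+4)-4$ edges of $Q$, and four of these form $C$. So Lemma~\ref{lem:repair} removes the excess with at most $16\log k$ flips inside $I$.

Since $\log k=O(\sqrt k)$, Lemma~\ref{lem:count} bounds the total by $O(n)$.
\end{proof}

\paragraph{Forks and hooks.}
A \emph{fork} with \emph{center} $x$ is an unordered pair of distinct edges $x\to p$ and $x\to y$. Let $F$ be the loopless graph on $V(Q)$ that has an edge $py$ for each such fork.

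\begin{lemma}\label{lem:sparse}
$F$ is always $\beta$-sparse, for an absolute constant $\beta$.
\end{lemma}

\begin{proof}
If two vertices of $Q$ have four common neighbors, the $4$-cycle through the first and third of them in cyclic order is separating. So before a collapse any two vertices have at most three common neighbors. After it they have at most six, and cuts do not increase this number.

The ends of a fork lie in the same color class of $Q$, so it suffices to consider a set $S$ within one class. For every vertex with at least two neighbors in $S$, choose a path through it between two of them. These paths are internally disjoint and form a planar graph on $S$ with edge multiplicities at most six. Hence there are at most $18|S|$ such vertices. Each is the center of at most $\binom{11}{2}$ forks.
\end{proof}

We orient $F$ by the greedy rule with $\alpha=\beta$, and write $y\Rightarrow p$ for its directed edges. A \emph{hook} at $y$ consists of a fork $y\Rightarrow p$, with some center $x$, and an edge $y\to q$. Since $x\to y\to q$, we have $x\ne q$, so the hook describes a path $p,x,y,q$ in $Q$. Different hooks describe different paths, and each vertex has $O(1)$ hooks. A dictionary stores, under the key $(p,q)$, a doubly linked list of the hooks whose path runs from $p$ to $q$. Each vertex points to its hooks in these lists.

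\begin{lemma}\label{lem:maintain}
The two orientations and the dictionary can be built with $O(n)$ time and $O(n)$ dictionary operations. They can be maintained through all steps with $O(n\log n)$ time and $O(n\log n)$ dictionary operations.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:reset} applied with no steps. After a step we update $Q$, then $F$, then the hooks.

Call a vertex \emph{affected} by the step if it lies on the collapsed face or on either copy of the cut cycle, or if it is an end of an edge flipped in $Q$. We destroy the forks centered at affected vertices and create them anew. By Lemmas~\ref{lem:count} and~\ref{lem:flips}, this creates $O(n)$ forks in total. Any other vertex has the same outgoing edges as before. Its forks survive, and their ends follow the moved edges. As an edge lies in at most ten forks, ends are reassigned $O(n\log n)$ times.

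To bound the flips in $F$, we construct good orientations forwards in time. Surviving forks keep their directions. A cut only divides the forks at a vertex between two vertices, which creates no excess. A collapse unites the forks at two vertices, which creates excess at most $2\beta$. A new fork adds at most $1$. So the total excess is $O(n)$, and Lemma~\ref{lem:repair} removes it with $O(n\log n)$ flips. By Lemma~\ref{lem:reset}, the greedy rule makes $O(n\log n)$ flips in $F$.

Finally, the hooks at $y$ and their keys change only if an edge or fork that leaves $y$, before or after the step, is created, destroyed or flipped, or has an end reassigned. In that case we replace all hooks at $y$. This happens $O(n\log n)$ times and costs $O(1)$ dictionary operations each time.
\end{proof}

\begin{lemma}\label{lem:test}
Given an edge $pq$ of $Q$, we can find a separating $4$-cycle through it, or determine that there is none, with two dictionary lookups and $O(1)$ further time.
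\end{lemma}

\begin{proof}
We search for $4$-cycles $(p,x,y,q)$ with $x\to y$, and then repeat with $p$ and $q$ exchanged. If $x\to p$, then $x$ is the center of a fork joining $p$ and $y$. So one of the following holds.
\begin{enumerate}
\item $p\to x$. We reach $x$ and $y$ from $p$ along two outgoing edges.
\item The fork is directed $p\Rightarrow y$. It is one of the forks leaving $p$.
\item The fork is directed $y\Rightarrow p$, and $q\to y$. We reach it from $q$ along an outgoing edge and an outgoing fork.
\item The fork is directed $y\Rightarrow p$, and $y\to q$. Then $p,x,y,q$ is a hook stored under $(p,q)$.
\end{enumerate}
The first three cases give $O(1)$ candidates for $(x,y)$. Each is checked in constant time, because adjacency can be read from the lists of outgoing edges. In the fourth case every listed hook closes a $4$-cycle with $pq$. Only two faces are incident to $pq$, so it suffices to read the first three hooks, or all of them if there are fewer. We return any cycle found that bounds neither of these faces.
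\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We mark some edges of $Q$ so that every separating $4$-cycle contains a marked edge. Before a collapse there are no such cycles and no marks. After it we mark the moved edges. A $4$-cycle without moved edges existed before and avoided $u$, so it bounded a face not incident to $u$, and it still does.

While there is a marked edge, we test it by Lemma~\ref{lem:test}. If no cycle is found, we unmark the edge. If a cycle $C$ is found, we cut along it and mark both copies of its four edges. A separating $4$-cycle in either part was already separating before the cut, so it still contains a marked edge.

When no mark remains, Lemma~\ref{lem:vf}(c) shows that every piece is triconnected or has three edges. Every test removes a mark or causes a cut, so by Lemma~\ref{lem:count} there are $O(n\log n)$ tests. The same lemma bounds the number of splits and the sum of the sizes $k+1$ of their smaller sides. With Lemma~\ref{lem:maintain}, the total cost is $O(n\log n)$ time and $O(n\log n)$ dictionary operations. A balanced search tree gives the stated bounds. At all times there are $O(n)$ edges, forks and hooks.
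\end{proof}

The dictionary is the only source of the second logarithm. Dynamic perfect hashing~\cite{DKM} supports its operations in $O(1)$ expected amortized time and linear space. With it, the term $n\log^2 n$ in Theorems~\ref{thm:split}, \ref{thm:tri} and~\ref{thm:spqr} becomes $n\log n$ in expectation.

\section{Omitted Proof from Section~\ref{sec:prelim}}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:vf}]
(a) Since $\Gamma$ is simple, $\Gamma/e$ has no loop. An articulation point of $\Gamma-e$ or $\Gamma/e$ would give a set of at most two vertices that disconnects $\Gamma$. Deleting $e=ab$ unites the two faces $u,v$ at $e$, and unites their incidences with $a$ and with $b$. This is the collapse of $(u,a,v,b)$. Contraction is the same with vertices and faces exchanged.

(b) A separating cycle $(a,f,b,g)$, where $f,g$ are faces of $\Gamma$, is a closed curve that meets $\Gamma$ only in $a$ and $b$. Each side contains at least two faces of $\fv\Gamma$, hence at least two edges of $\Gamma$. Only $a$ and $b$ can be incident to edges on both sides, and both are, since $\Gamma$ is biconnected. So the sides define a split. Replacing one side by a virtual edge $ab$ turns that side into a single face of the vertex-face graph.

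(c) A graph with three edges has no split. Neither does a triconnected graph, because each side of a split of a simple graph contains a vertex other than $a$ and $b$. By (b), neither has a separating $4$-cycle.

Conversely, suppose $\Gamma$ has at least four edges and is not triconnected. Then some two vertices $a,b$ are joined by parallel edges or disconnect $\Gamma$. Divide the edges into classes: one for each edge $ab$, and one for the edges incident to each component of $\Gamma-\{a,b\}$. There are $t\ge2$ classes, and by biconnectivity each has an edge at $a$.

Whenever two consecutive edges around $a$ belong to different classes, the cycle bounding the face $f$ between them must change class again, and it can do so only at $b$. This gives internally disjoint paths $a,f,b$ in $\fv\Gamma$. They divide the sphere into regions. Each class lies within one region, and the edges at $a$ in one region belong to one class, so each region contains exactly one class.

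If $t\ge4$, take two consecutive regions. If $t=3$, take a region whose class has at least two edges. If $t=2$, neither class is a single edge, by the choice of $a,b$, and we take either region. In each case the boundary is a $4$-cycle with at least two edges of $\Gamma$ on each side. It bounds no face of $\fv\Gamma$, so it is separating.
\end{proof}

\end{document}
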